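\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ep}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\bin}{\beta_{\rm in}}

\title{Holography and the Factorial Growth\\ of Nonlinear Hydrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The divergence of the hydrodynamic gradient expansion in holography is known from numerical studies of highly symmetric flows and from linear response theory. This paper determines the growth of the expansion at the nonlinear level, with no symmetry assumed, directly from Einstein's equations. For every analytic flow the $n$-th order is at most $C^{n+1}n!$, and a suitable truncation solves Einstein's equations up to an exponentially small error. For almost every flow the factorial is attained: a generic, arbitrarily small quadratic perturbation of any flow is enough. This includes flows made of finitely many long waves, whose linearized expansion converges. The number of terms at order $n$ grows more slowly than any exponential, so the divergence comes from the size of individual terms.
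\end{abstract}

\section{Introduction and motivation}

Relativistic hydrodynamics describes the matter produced in heavy-ion collisions at a stage when its gradients are still large. Holography has shown that this early applicability, called hydrodynamization, does occur in a microscopic theory. Heller's lecture notes~\cite{Heller} review the subject, and their central message is that the series which defines hydrodynamics diverges, so that its usefulness is not tied to a radius of convergence. The series in question is
\be
\label{eq.T}
T_{\mu\nu}=\frac{\eta_{\mu\nu}+4u_\mu u_\nu}{4b^4}+\Pi_{\mu\nu},\qquad
\Pi_{\mu\nu}=\sum_{n\ge1}\ep^n\,\Pi^{(n)}_{\mu\nu},\qquad u^\mu\Pi_{\mu\nu}=0 .
\ee
Here $T_{\mu\nu}$ is the expectation value of the energy-momentum tensor of strongly-coupled ${\cal N}=4$ super Yang-Mills theory in units of $N_c^2/2\pi^2$, the temperature is $T=1/\pi b$, and $\ep$ counts derivatives. We combine the hydrodynamic fields into the timelike vector $\beta^\mu=b\,u^\mu$.

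The direct evidence in Ref.~\cite{Heller} is a numerical computation of about 240 orders for the boost-invariant (Bjorken) flow~\cite{HJW}. The notes leave open whether the divergence is caused by large individual terms or by a large number of them. The second option had been proposed in Ref.~\cite{HJW}.

Later work has followed three lines. For flows depending on one variable, the large orders and their transseries completion were studied numerically in great detail, see Ref.~\cite{AMJS}. In linear response theory, dispersion relations were found to have a finite radius of convergence~\cite{Withers,GKST}, as causality requires~\cite{bounds}, and the linearized series~\eqref{eq.T} converges when the momenta of the flow lie below that radius~\cite{linear}. The recent convergence and summability results of Refs.~\cite{Gavassino,Kooshkbaghi} are also linear. For nonlinear flows depending on two variables, factorial growth was observed numerically in Israel-Stewart-type models~\cite{beyond}, and its consequences in holography were derived under the assumption that it occurs~\cite{singulant}. Ref.~\cite{beyond} raised the question of a rigorous statement about genericity. To our knowledge, neither an upper nor a lower bound has been proved for nonlinear holographic flows.

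The aim of this paper is to prove both, with the outcome
\begin{center}
$\Pi^{(n)}$ never grows faster than $n!$ and almost never slower,
\end{center}
up to exponential factors and in the sense of the root test. After the definitions in Sec.~\ref{sec.methods} we cover:
\begin{itemize}
\item {\bf the upper bound} for all analytic flows and the accuracy of truncation, in Sec.~\ref{sec.upper},
\item {\bf the lower bound} for almost all flows, including polynomial ones and those with bounded momenta, in Sec.~\ref{sec.lower},
\item {\bf the origin of the divergence}, in Sec.~\ref{sec.origin}.
\end{itemize}
No numerical input is used. Sec.~\ref{sec.summary} collects the conclusions, and the outlook lists what remains unproved.

\section{Methodology and related literature \label{sec.methods}}

We use the fluid-gravity duality~\cite{BHMR,BLMMS}, see also Ref.~\cite{GM}. All fields depend on slow coordinates $x^\mu=(t,\vec x\,)$, which means that every boundary derivative in Einstein's equations appears as $\ep\p_\mu$. Let $e^a$, $a=0,\dots,3$, be the coframe that is orthonormal for $\eta_{\mu\nu}/b^2$ and is obtained by the pure boost to the rest frame, so that $e^0=-u_\mu dx^\mu/b$. The bulk metric is $g=z^{-2}\hat g$ with
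\be
\label{eq.metric}
\hat g=-2\,e^0dz-f\,e^0e^0+e^ie^i+\ep\,h_{ab}(z,x)\,e^ae^b,\qquad f=1-z^4 .
\ee
For constant $\beta$ and $h=0$ this is the black brane, with the boundary at $z=0$ and the future horizon at $z=1$. Einstein's equations are $E_{AB}=0$, where
\be
\label{eq.E}
E_{AB}\equiv z^2(R_{AB}+4g_{AB})=z^2\hat R_{AB}+3z\hat\nabla_A\hat\nabla_Bz+\big(z\hat\nabla^2 z+4-4\hat g^{zz}\big)\hat g_{AB}.
\ee
If $h$ vanishes at $z=0$, then $\hat g^{zz}=1$ there. Moreover $\hat\Gamma^A_{zz}=0$, because $\hat g_{zz}=0$ and $\hat g_{z\mu}$ does not depend on $z$. Hence, without using any field equation,
\be
\label{eq.falloff}
E_{AB}=O(z),\qquad E_{zz}=O(z^2).
\ee

Again without field equations, there is a unique change of coordinates, given as a Taylor series at the boundary and equal to the identity on it, that brings the metric to the Fefferman-Graham form $\rho^{-2}(d\rho^2+G_{\mu\nu}dx^\mu dx^\nu)$ with $G|_{\rho=0}=\eta$~\cite{GL}. The tensor $T_{\mu\nu}$ is the coefficient of $\rho^4$ in $G_{\mu\nu}$~\cite{dHSS}, and the first of Eqs.~\eqref{eq.T} defines $\Pi_{\mu\nu}$. The change of coordinates is found recursively. Therefore $\Pi$ is a polynomial in finitely many Taylor coefficients of $\ep h$ at $z=0$ and in $\ep\p$-derivatives of these and of $\beta$, with coefficients analytic in $\beta$. If $G=\eta+\rho^kG_k+\dots$ with $k\geq1$, then Eq.~\eqref{eq.E} with $\rho$ in place of $z$ gives
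\be
\label{eq.FG}
\begin{aligned}
E_{\mu\nu}&=-\tfrac k2\big[(k-4)G_{k\,\mu\nu}-\eta_{\mu\nu}\,{\rm tr}\,G_k\big]\rho^k+\dots,\\
E_{\rho\mu}&=\tfrac k2\,\ep\big[\p^\nu G_{k\,\mu\nu}-\p_\mu{\rm tr}\,G_k\big]\rho^{k+1}+\dots
\end{aligned}
\ee

By a \emph{flow} we mean a real-analytic, future timelike field $\bin$ on an analytic spacelike surface~$\Sigma$. Near a chosen point we use a Poincar\'e transformation to write $\Sigma$ as $t=\phi(\vec x\,)$ with $\phi(0)=0$ and $\p_i\phi(0)=0$. The \emph{gradient expansion} of the flow is a pair of formal series $\beta=\sum\ep^n\beta^{(n)}$ and $h=\sum\ep^nh^{(n)}$, with analytic coefficients, which solves $E_{AB}=0$ under four conditions:
\begin{enumerate}
\item {\bf Regularity.} Each $h^{(n)}$ is holomorphic for $|z-\frac12|<1$ and vanishes at $z=0$.
\item {\bf Radial gauge.} $\p_zh_{ii}=0$ at $z=0$. This fixes the freedom to shift $1/z$ by a function of $x$.
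\item {\bf Landau frame.} $u^\mu\Pi_{\mu\nu}=0$.
\item {\bf Initial condition.} $\beta=\bin$ on $\Sigma$ to all orders.
\end{enumerate}
Existence and uniqueness are proved below. When $\Sigma$ is the plane $t=0$, the value of $\Pi^{(n)}$ on $\Sigma$ is the $n$-th order constitutive relation with time derivatives eliminated, which is the nonlinear version of the scheme of Ref.~\cite{linear}. When $\Sigma$ is a surface of constant proper time $\tau$ and $\bin=b\,\p_\tau$ with constant $b$, one obtains the expansion in $1/w$, $w=\tau T/\ep$, of Ref.~\cite{Heller}.

The proofs borrow several ideas. The nested radial equations are those of Refs.~\cite{BHMR,CY}. Our norm combines the formal norms of Boutet de Monvel and Kr\'ee~\cite{BK} with Nagumo norms, a standard tool for singular perturbations~\cite{CRSS}. The principle that one divergent example forces generic divergence is due to Ilyashenko and P\'erez-Marco~\cite{PM}, and generic factorial divergence has been studied for billiards in Ref.~\cite{Koval}. The finiteness of the radius of convergence in linear response is proved as in Ref.~\cite{bounds}. Conformal maps are a familiar way to generate flows~\cite{Gubser}. Here one of them is used to obtain nonlinear transport data at all orders.

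\section{Part 1: at most factorial growth \label{sec.upper}}

How fast can the expansion grow? Each order contains one more derivative, which suggests $n!$. However, the equations are quasilinear, they degenerate at the horizon and they are singular at the boundary, so further derivatives could be lost. The following theorem shows that $n!$ is the correct bound.

\begin{theorem}
\label{th.upper}
Every flow has a unique gradient expansion. There is a constant $C$ such that
\be
\label{eq.upper}
|\beta^{(n)}|+|\Pi^{(n)}|+|h^{(n)}|\le C^{n+1}\,n!
\ee
for all $n$, for $x$ in a fixed complex neighbourhood of the origin and for $|z-\frac12|<\frac34$. If $\bin$ and $\phi$ are jointly analytic in $\vec x$ and in finitely many real parameters, then near each parameter value all the coefficients extend holomorphically to a common complex neighbourhood, with a common~$C$.
\end{theorem}

The idea is to construct a Banach algebra of formal series on which $\ep\p$ is a bounded operator. The whole expansion then follows from one application of the implicit function theorem.

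\paragraph{Step 1: the radial problem.} Put $\theta=z\p_z$ and $h_{ij}=2\chi\,\delta_{ij}+q_{ij}$ with $q$ traceless. For constant $\beta$ and $h=h(z)$, the part of $E$ linear in $h$ is $\ep Lh$. In the coframe $(dz,e^a)$ it does not depend on $\beta$, and
\be
\label{eq.L}
\begin{aligned}
(Lh)_{zz}&=-3\,\theta(\theta-1)\chi,\qquad\qquad (Lh)_{zi}=-\tfrac12\,\theta(\theta-4)h_{0i},\\
(Lh)_{ij}&=-\tfrac12(\theta-4)(f\theta q_{ij})+\delta_{ij}\big\{12\chi+(\theta-4)\big[f(3-\theta)\chi-h_{00}\big]\big\}.
\end{aligned}
\ee
Similarly, the linear part of the rest-frame components $b^4\Pi_{0a}$ is $\ep\,\ell_ah$, where $\ell_a$ is a fixed linear combination of Taylor coefficients at $z=0$. For $\frac34\le r<1$ let $\|\cdot\|_r$ be the supremum norm of holomorphic functions on the disc $|z-\frac12|<r$. These discs contain $0$ and $1$ and stay away from the other zeros of $f$.

\begin{lemma}
\label{lem.radial}
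Let $S_{zz}=O(z^2)$ and $S_{zi},S_{ij}=O(z)$ be holomorphic on such a disc, and let $S_a$ be four numbers. There are unique numbers $c_i,c_{ij}$ and a unique holomorphic $h\equiv RS$ with $h(0)=0$ and $\p_zh_{ii}(0)=0$ such that
\[
(Lh)_{zz}=S_{zz},\quad (Lh)_{zi}=S_{zi}+c_iz^4,\quad (Lh)_{ij}=S_{ij}+c_{ij}z^4,\quad \ell_ah=S_a .
\]
Moreover $\|h\|_r+\|\theta h\|_r\le C\|S\|_r$ with $C$ independent of $r$.
\end{lemma}

\begin{proof}
For $F=\sum F_jz^j$ define $I_mF=\sum_{j\ne m}F_jz^j/(j-m)$, so that $(\theta-m)I_mF=F-F_mz^m$. Write $F$ as a polynomial of degree $m$ plus $z^{m+1}\tilde F$. Both the polynomial and $\tilde F$ are bounded by $C\|F\|_r$, by Cauchy's estimate and the maximum principle. Since $I_m(z^{m+1}\tilde F)=z^{m+1}\int_0^1\tilde F(\sigma z)\,d\sigma$, the operators $I_m$ and $\theta I_m$ are bounded uniformly in $r$. Let $Y_{ij}$ be the traceless part of $-2I_4S_{ij}$. The solution is
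\[
\begin{aligned}
\chi&=-\tfrac13I_0I_1S_{zz}, & h_{0i}&=-2I_0I_4S_{zi}+W_iz^4,\\
q_{ij}&=I_0\,\frac{Y_{ij}(z)-Y_{ij}(1)z^4}{f},\qquad & h_{00}&=f(3-\theta)\chi-I_4\big(\tfrac13S_{ii}-12\chi\big)+W_0z^4 .
\end{aligned}
\]
The division by $f$ is bounded because the numerator vanishes at $z=1$. The bound on $\theta h_{00}$ uses that $\theta^2\chi$ is bounded too. Each step is forced, since $(\theta-4)Y=F+cz^4$ has a holomorphic solution only for $c=-F_4$, and that solution is unique up to a multiple of $z^4$. The remaining constants $W_0$ and $W_i$ describe an infinitesimal change of temperature and, up to a $z$-dependent shift of $\vec x$, an infinitesimal boost of the black brane. They contribute $\frac34W_0$ to $\ell_0h$ and $W_i$ to $\ell_ih$, so the last condition fixes them.
\end{proof}

The numbers $c_i,c_{ij}$ take the place of logarithms at the boundary. Step 4 shows that they vanish on the actual solution.

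\paragraph{Step 2: the algebra.} Let ${\cal A}$ be the space of formal series in $\ep$ and four variables $y^a$ with finite norm
\be
\label{eq.norm}
F=\sum_{n,\alpha}F_{n,\alpha}(z)\,\ep^n\frac{y^\alpha}{\alpha!},\qquad
\|F\|=\sum_{n,\alpha}\frac{|F_{n,\alpha}|_n}{(n+|\alpha|)!},\qquad
|\cdot|_n=\sup_{\frac34\le r<1}(1-r)^n\|\cdot\|_r .
\ee
It is complete and has the following properties.
\begin{itemize}
\item $\|FF'\|\le\|F\|\,\|F'\|$. This follows from the Leibniz rule and $\binom{\alpha}{\alpha'}\le\binom{n+|\alpha|}{n'+|\alpha'|}$ for $n'\le n$.
\item $\ep\,\p/\p y^a$ has norm at most $1$, because it preserves $n+|\alpha|$ and $|\cdot|_{n+1}\le|\cdot|_n$. So does $J_i=\int_0^{y^0}dy^0\,\p/\p y^i$, which preserves both $n$ and $|\alpha|$.
\item $\ep\,\theta$ is bounded. Cauchy's estimate between the radii $r$ and $r+\frac{1-r}{n+2}$ gives $|\theta F_{n,\alpha}|_{n+1}\le3e(n+1)|F_{n,\alpha}|_n$, and the factorial in Eq.~\eqref{eq.norm} absorbs the factor $n+1$.
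\item An operator that acts only on $z$ and is bounded uniformly in $r$ is bounded on ${\cal A}$. This covers $R$, $\theta R$ and the extraction of a Taylor coefficient.
\end{itemize}
For $|y^a|\le\frac18$ and $|z-\frac12|<\frac34$ the coefficient of $\ep^n$ in any $F\in{\cal A}$ obeys
\be
\label{eq.coef}
|F^{(n)}|\le4^n\|F\|\sum_\alpha\frac{(n+|\alpha|)!}{\alpha!\,8^{|\alpha|}}=2\cdot8^n\,n!\,\|F\| .
\ee
We look for $h$ in the space ${\cal X}$ of series with $h,\theta h\in{\cal A}$ and $h|_{z=0}=0$. We look for $\beta$ in the algebra ${\cal B}$ of $z$-independent series with $F,\p F/\p y^a\in{\cal A}$. Both carry the sum of the corresponding norms. The operators $J_i$ and the restriction $F\mapsto F|_0$ to $y^0=0$ are bounded on ${\cal B}$. Multiplication by $\ep$ maps the $z$-independent elements of ${\cal A}$ boundedly into ${\cal B}$.

\paragraph{Step 3: the implicit function theorem.} With two small constants $\delta$ and $\lambda$, set
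\[
t-\phi(\vec x\,)=\delta\lambda\,y^0,\qquad x^i=\lambda y^i,\qquad \ep=\delta^2\lambda\,\tilde\ep,\qquad \ep h=\tilde\ep\,\tilde h,
\]
and drop the tildes for the rest of this step. With $\phi_i=\p\phi/\p x^i$, the derivatives $\ep\p_\mu$ become $\ep D_\mu$, where
\[
D_t=\delta\,\frac{\p}{\p y^0},\qquad D_i=\delta^2\frac{\p}{\p y^i}-\delta\,\phi_i\frac{\p}{\p y^0}.
\]
We regard $\delta\in\mathbb C$ and the $y^0$-independent elements $\phi_i,\bin\in{\cal B}$ as parameters. Let $\beta_*$ be the value of the given flow at the origin. Define $N$ by
\[
E=\ep\,(Lh+N),\qquad b^4\Pi_{0a}=\ep\,(\ell_ah+N_a).
\]
We claim that $N$ and $\Pi/\ep$ are holomorphic ${\cal A}$-valued functions of $(h,\beta)\in{\cal X}\times{\cal B}$ near $(0,\beta_*)$ and of the parameters.

To see this, expand $\hat g^{-1}$ in its Neumann series in $\ep h$. Each derivative in Eq.~\eqref{eq.E} comes with a factor of $z$. Thus $E$ is a sum of monomials in $(\ep D)^k\beta$ with $k\ge1$ and $(\ep D)^k\theta^j(\ep h)$ with $j+k\le2$, with coefficients polynomial in $z$ and analytic in $\beta$. There is no constant monomial, because the black brane is a solution. The monomials that are linear in $h$ and free of $D$ make up $\ep Lh$. The Ricci tensor is linear in second derivatives, so the factor $\theta^2(\ep h)$ occurs at most once in a monomial. Every monomial of $\ep N$ therefore contains a factor other than $\theta^2(\ep h)$, and we remove one power of $\ep$ from that factor. What is left is a product of $D\beta$, $h$ and $\theta h$, acted on by the bounded operators $\ep$, $\ep D$ and $\ep\theta$. This proves the claim for $E$. The same argument applies to $\Pi$, which contains only Taylor coefficients of $h$. It also shows that $N$ is at least quadratic in $h$ when $\delta=0$.

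By Eq.~\eqref{eq.falloff}, $N$ is an admissible source in Lemma~\ref{lem.radial}. Put $Q^\nu=T^{0\nu}-\phi_iT^{i\nu}$, and let $M$ be the Jacobian at $\beta_*$ of the perfect fluid part of $T^{0\nu}$ with respect to $\beta^\mu$. This matrix is invertible. Indeed, in terms of the three-velocity, $T^{0i}/T^{00}=4v^i/(3+v^2)$ is nondegenerate for $|v|<1$, and $T^{00}\propto b^{-4}$. Consider the following equations in ${\cal X}\times{\cal B}$:
\begin{align}
h+RN&=0,\label{eq.fix1}\\
Q^\nu-Q^\nu|_0+\delta\,J_iT^{i\nu}+M^\nu{}_\mu\big(\beta^\mu|_0-\bin^\mu\big)&=0.\label{eq.fix2}
\end{align}
The second one is equivalent to $\p_\mu T^{\mu\nu}=0$ together with condition 4. At $\delta=0$, $\phi_i=0$, $\bin=\beta_*$ the system is solved by $(h,\beta)=(0,\beta_*)$. Its derivative with respect to $(h,\beta)$ at that point is triangular, with the identity and $M$ on the diagonal. The implicit function theorem gives a solution that is holomorphic and bounded on a neighbourhood of these parameter values.

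For an analytic flow, $\bin(\lambda\vec y\,)-\beta_*$ and $\phi_i(\lambda\vec y\,)$ tend to zero in ${\cal B}$ as $\lambda\to0$. We can therefore fix $\delta,\lambda>0$ such that the flow lies in this neighbourhood, together with all nearby complex members of an analytic family. Eq.~\eqref{eq.coef} then gives the bound~\eqref{eq.upper}.

\paragraph{Step 4: the remaining Einstein's equations.} So far conditions 1--4 hold, $T^{\mu\nu}$ is conserved, and
\[
E_{zz}=0,\qquad E_{zi}=c_iz^4,\qquad E_{ij}=c_{ij}z^4
\]
for some $z$-independent formal series $c_i,c_{ij}$. Suppose that $E=O(\ep^n)$, which is true for $n=1$, and work modulo $\ep^{n+1}$. Derivatives in $x$ then drop out of the contracted Bianchi identity, which takes the form it has on the static black brane. For $E_{zz}=0$ this form is
\[
6E_{z0}=(\theta-2)E_{ii},\qquad(\theta-5)\big(fE_{za}-E_{0a}\big)=0 .
\]
Hence $E_{z0}=\frac13c_{ii}z^4$ and $E_{0a}=fE_{za}-C_az^5$ for some $z$-independent $C_a$. All components of $E$ are thus $O(z^4)$. The $z^4$ coefficients of $E_{00}$, $E_{0i}$ and $E_{ij}$ are $\frac13c_{ii}$, $c_i$ and $c_{ij}$.

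The first line of Eq.~\eqref{eq.FG} now gives $G_1=G_2=G_3=0$ in turn. For $k=4$ it says that the $\rho^4$ coefficient of $E_{\mu\nu}$ is $2\eta_{\mu\nu}\,{\rm tr}\,T$. Therefore $c_i=0$ and $c_{ij}=c\,\delta_{ij}$, and the $00$ component gives $c=-c$. So $c=0$ and ${\rm tr}\,T=0$, and only $E_{0a}=-C_az^5$ is left. At the boundary $\p_\rho$ is proportional to $\p_z-e_0$, where $e_0$ is the frame vector dual to $e^0$. The $\rho^5$ coefficient of $E_{\rho a}$ is thus a nonzero multiple of $C_a$. It vanishes by the second line of Eq.~\eqref{eq.FG} and the conservation law. Hence $E=O(\ep^{n+1})$, and by induction $E=0$.

Conversely, any gradient expansion satisfies Eq.~\eqref{eq.fix1}, by Lemma~\ref{lem.radial}, and has a conserved $T^{\mu\nu}$, by Eq.~\eqref{eq.FG}. Iterating Eq.~\eqref{eq.fix1} expresses $h$ and $\Pi$, order by order, as polynomials in the derivatives of $\beta$. Since $M$ is invertible, the conservation law then determines the Taylor series of each $\beta^{(n)}$ from $\bin$. This gives uniqueness and completes the proof of Theorem~\ref{th.upper}. \qed

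\medskip
On the plane $t=0$ the last argument eliminates all time derivatives. There $\Pi^{(n)}$ is a polynomial in the spatial derivatives of $\bin$, of total order $n$, with coefficients analytic in $\bin$.

The theorem has two direct consequences. First, the Borel transform of the expansion has a nonzero radius of convergence for every flow. For the boost-invariant series this property was inferred from numerics in Refs.~\cite{Heller,HJW}.

Second, truncation is exponentially accurate. The coordinate components of $\hat g$ belong to ${\cal A}$, so they also obey Eq.~\eqref{eq.upper}. Truncate them at order $n_*$ and take complex $|\ep|\le1/(Kn_*)$. The corrections to the zeroth order are at most $C\sum_{n\ge1}(C/K)^n$, which is small for large $K$. By Cauchy's estimates, $E$ evaluated on the truncated metric is bounded independently of $n_*$ on a slightly smaller domain. It vanishes to order $n_*+1$ at $\ep=0$, so the Schwarz lemma bounds it by $C'(Kn_*|\ep|)^{n_*+1}$. For small $\ep>0$ the choice $n_*=\lfloor1/(eK\ep)\rfloor$ gives
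\be
\label{eq.trunc}
|E_{AB}|\le C'\exp\Big(-\frac1{eK\ep}\Big).
\ee
This holds from the boundary to behind the horizon, on a spacetime region whose size is of order $1/\ep$ thermal lengths.

\section{Part 2: factorial growth for almost every flow \label{sec.lower}}

Is the bound attained? It cannot be attained by every flow, since equilibrium has $\Pi=0$. It turns out that the exceptions are rare, and that one leaves them by adjusting finitely many parameters.

\begin{theorem}
\label{th.lower}
Let $\bin$ be any flow on any surface $\Sigma$. Let ${\cal V}$ be a finite-dimensional real vector space of analytic $\mathbb R^4$-valued functions of $\vec x$ in which the value and the first and second derivatives at the origin can be prescribed freely. For Lebesgue-almost every $v\in{\cal V}$ such that $\bin+v$ is future timelike at the origin, the gradient expansion of $\bin+v$ satisfies
\be
\label{eq.lower}
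0<\limsup_{n\to\infty}\left(\frac{|\Pi^{(n)}|}{n!}\right)^{1/n}<\infty
\ee
at the origin. For these $v$, Eq.~\eqref{eq.lower} also holds at almost every point of any connected open part of $\Sigma$ that contains the origin and on which $\bin+v$ is a flow.
\end{theorem}

One may take for ${\cal V}$ the polynomials of degree at most two. The proof starts in linear response theory and uses conformal symmetry to leave it.

\paragraph{Step 1: the shear mode.} Linearize around $\beta=(1,\vec0\,)$ on the plane $t=0$, with $\delta\beta=(0,\vec V)$ and $\p_iV_i=0$. Covariance under $O(3)$ leaves only
\be
\label{eq.shear}
\delta\Pi_{ij}=-\sum_{m\ge0}\ep^{2m+1}d_m\,\Delta^m\big(\p_iV_j+\p_jV_i\big),
\ee
where $\Delta$ is the spatial Laplacian. On a wave for which $\ep\p_1=ik$, the conservation law gives $\ep\p_t=s(k)\equiv\sum_md_m(-k^2)^{m+1}$. The next lemma follows Ref.~\cite{bounds}, where a sharper constant is obtained from causality of the field theory. We derive the required inequality in the bulk, so that no further assumption enters.

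\begin{lemma}
\label{lem.shear}
The radius of convergence $k_*$ of $s(k)$ is at most $8$.
\end{lemma}

\begin{proof}
Take $\vec V$ along $x_2$ and depending on $t$ and $x_1$. By reflection symmetry $\delta\hat g=2A_I\,dx^Idx_2$ with $x^I=(z,t,x_1)$. The linearized Einstein's equations are the Kaluza-Klein equations $\p_I(z^{-3}F^{IJ})=0$, where $F=dA$ and indices are raised with $\hat g$. Write $F^{IJ}=z^3\varepsilon^{IJK}j_K$. Then $dj=0$, and $dF=0$ becomes $\p_I(z^3j^I)=0$. For $\psi=j_1=\pm z^{-3}F_{zt}$ we have $\p_I\psi=ik\,j_I$, which leads to a form of the standard master equation~\cite{KI},
\be
\label{eq.master}
(z^3f\psi')'-s\,(2z^3\psi'+3z^2\psi)-k^2z^3\psi=0 .
\ee
In Fefferman-Graham coordinates $A_\mu=\rho^4\,\delta T_{2\mu}+\dots$, so $\psi$ is regular at $z=0$ and $\psi(0)=\pm4\,\delta T_{2t}\ne0$. The gradient expansion thus provides a solution of Eq.~\eqref{eq.master} with $s=s(k)$ as a formal series in $k$, holomorphic at both $z=0$ and $z=1$. Its leading term is constant, and integrating Eq.~\eqref{eq.master} over $[0,1]$ gives $s=-k^2/4+\dots$

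The Frobenius exponents are $0,-2$ at $z=0$ and $0,-s/2$ at $z=1$. Let $\psi_0$ and $\psi_1$ be the holomorphic solutions equal to $1$ at these two points. They depend holomorphically on $(s,k)$ for $s\notin\{-2,-4,\dots\}$. At $k=0$ only constants are regular at either point, so by induction on the order the formal solution is proportional to both $\psi_0$ and $\psi_1$. Their Wronskian at $(s(k),k)$ therefore vanishes to all orders in $k$. Hence it vanishes throughout $|k|<k_*$, away from the discrete set on which $s(k)$ is a negative even integer.

Suppose that ${\rm Re}\,s>0$ at some $k$ in this disc, and let $\psi$ be the solution regular at both ends. The function $\Psi=\psi\exp(-s\int_0^zdz/f)$ obeys $(z^3f\Psi')'=z^3(s^2/f+k^2)\Psi$ and behaves as $(1-z)^{s/4}$ at the horizon. Multiplying by $\bar\Psi$ and integrating by parts gives
\[
\int_0^1z^3f|\Psi'|^2dz+s^2\int_0^1\frac{z^3}{f}|\Psi|^2dz+k^2\int_0^1z^3|\Psi|^2dz=0 .
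\]
Multiply this by $\bar s$, take the real part and use $f\le1$. The result is $|s|\,{\rm Re}\,s\le|k|^2$. Thus ${\rm Re}\,s(k)\le|k|$ on the whole disc. Carath\'eodory's inequality states that the Taylor coefficients of a function with $s(0)=0$ obey $|s_n|r^n\le2\max_{|k|=r}{\rm Re}\,s$. For $n=2$ it gives $r^2/4\le2r$ for all $r<k_*$.
\end{proof}

\paragraph{Step 2: a quadratic flow.} The gradient expansion is conformally covariant order by order~\cite{BLMMS}. In our setting this is seen as follows. Let $\beta$ transform as a vector under a conformal map that preserves the time orientation, and keep $z$ fixed. Then $\eta_{\mu\nu}/b^2$ and $e^0$ are invariant and the $e^i$ change by an orthogonal matrix, so Eq.~\eqref{eq.metric} and conditions 1 and 2 are preserved. Near the boundary the Fefferman-Graham coordinates change by the corresponding isometry of AdS. Hence $T_{\mu\nu}$ transforms homogeneously, as does its perfect fluid part, and condition 3 is preserved. By uniqueness, each $\Pi^{(n)}$ transforms homogeneously.

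Consider on the plane $t=0$, near the point $\vec x_*=(1,0,0)$, the family of flows
\be
\label{eq.example}
\beta_\gamma=\big(|\vec x\,|^2,\ \gamma\,\vec U\big),\qquad\vec U=(-x_2x_3,\ x_1x_3,\ 0).
\ee
Their components are quadratic polynomials. The inversion $x^\mu\to x^\mu/(x\cdot x)$ preserves the plane and fixes $\vec x_*$, where its Jacobian is ${\rm diag}(1,-1,1,1)$. It therefore leaves $\Pi^{(n)}_{23}(\vec x_*)$ unchanged. Since $\vec x\cdot\vec U=0$, it maps $\beta_\gamma$ to
\[
\big(1,\ \gamma\,\vec V\big),\qquad\vec V=\vec U/|\vec x\,|^2,\qquad\p_iV_i=0 .
\]
To first order in $\gamma$ this is a shear perturbation of equilibrium, and Eq.~\eqref{eq.shear} applies. The components of $\vec U$ are harmonic polynomials of degree two, so $\Delta(|\vec x\,|^p\,\vec U)=p(p+5)|\vec x\,|^{p-2}\,\vec U$. By induction,
\[
\Delta^m\vec V=\frac{3\,(2m)!}{(2m-1)(2m-3)}\,\frac{\vec U}{|\vec x\,|^{2m+2}} .
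\]
We obtain a formula for the flow~\eqref{eq.example} that is exact at every odd order:
\be
\label{eq.exact}
\frac{\p}{\p\gamma}\,\Pi^{(2m+1)}_{23}(\vec x_*)\Big|_{\gamma=0}=-\frac{3\,(2m)!}{(2m-1)(2m-3)}\;d_m .
\ee
It is linear in the velocity but fully nonlinear in the gradients of the temperature. By Lemma~\ref{lem.shear},
\be
\label{eq.rate}
\limsup_{n\to\infty}\left|\frac1{n!}\,\frac{\p}{\p\gamma}\,\Pi^{(n)}_{23}(\vec x_*)\Big|_{\gamma=0}\right|^{1/n}=\frac1{k_*}\ge\frac18 .
\ee

\paragraph{Step 3: from one flow to almost all.} The uniformity in Theorem~\ref{th.upper} allows us to use the following version of the Ilyashenko--P\'erez-Marco alternative.

\begin{lemma}
\label{lem.alt}
Let $F_n$ be functions on a connected open set ${\cal U}\subset\mathbb R^d$. Suppose that each point of ${\cal U}$ is the centre of a complex ball to which all $F_n$ extend holomorphically, with $|F_n|\le C^{n+1}$ for some $C$. If $|F_n|^{1/n}\to0$ on a set of positive measure, then $|F_n|^{1/n}\to0$ and $|\nabla F_n|^{1/n}\to0$ everywhere in ${\cal U}$.
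\end{lemma}

\begin{proof}
By Egorov's theorem the convergence is uniform on a compact set $K$ of positive measure. Cover $K$ and a given point by a finite connected union $\Omega$ of the balls. The extensions agree on overlaps, since these meet $\mathbb R^d$ in open sets. A subset of $\mathbb R^d$ of positive measure is not pluripolar, so the two-constants theorem applies~\cite[Ch.~4]{Klimek}. It states that for each compact $K'\subset\Omega$ there is $\nu\in(0,1)$ such that $\sup_{K'}|F|\le(\sup_K|F|)^\nu(\sup_\Omega|F|)^{1-\nu}$ for all bounded holomorphic $F$ on $\Omega$. Hence $|F_n|^{1/n}\to0$ uniformly on a complex neighbourhood of the point. Cauchy's estimate gives the statement about $\nabla F_n$.
\end{proof}

It remains to place the given flows and the flows~\eqref{eq.example} in one analytic family. We do this by zooming in on the origin. For an $\mathbb R^4$-valued polynomial $P=P_0+P_1+P_2$, with $P_j$ homogeneous of degree $j$, choose $v[P]\in{\cal V}$ linear in $P$ and such that $v[P]=P+O(|\vec x\,|^3)$. The affine space $\bin+{\cal V}$ is a union of parallel subspaces of the form $\tilde\beta+\{v[P]\}$ with $\tilde\beta=O(|\vec x\,|^3)$. By Fubini's theorem it suffices to treat each of them separately. Consider the flows
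\be
\label{eq.zoom}
\beta_{\kappa,P}(\vec x\,)=\tilde\beta(\kappa\vec x\,)+\sum_{j=0}^2\kappa^{-j}\,v[P_j](\kappa\vec x\,)\qquad\text{on the surfaces}\qquad t=\frac{\phi(\kappa\vec x\,)}{\kappa},
\ee
where $\kappa\in\mathbb R$ and $P_0$ is future timelike. The parameter set is connected. The family is analytic also at $\kappa=0$, where it reduces to the polynomial $P$ on the plane $t=0$.

Let $F_n(\kappa,P)$ be $\Pi^{(n)}_{23}/n!$ at the origin. By Theorem~\ref{th.upper}, these functions have the extensions and bounds required in Lemma~\ref{lem.alt}. At $\kappa=0$ the family contains the flows~\eqref{eq.example}, translated so that $\vec x_*$ is the origin. Eq.~\eqref{eq.rate} shows that $|\nabla F_n|^{1/n}$ does not tend to zero there. Hence $\limsup|F_n|^{1/n}>0$ for almost every $(\kappa,P)$, and we can fix $\kappa>0$ for which this holds for almost every $P$.

Rescaling the slow coordinates by $\kappa$ is the same as replacing $\ep$ by $\kappa\ep$. Therefore $\kappa^{-n}F_n(\kappa,P)$ equals $\Pi^{(n)}_{23}/n!$ at the origin for the flow $\tilde\beta+v[P_0+P_1/\kappa+P_2/\kappa^2]$ on $\Sigma$. This change of $P$ is linear and invertible, so the lower bound in Eq.~\eqref{eq.lower} holds for almost every $v$. The upper bound is Theorem~\ref{th.upper}. Finally, apply Lemma~\ref{lem.alt} with the point of $\Sigma$ as the variable. This extends the lower bound from the origin to almost every point and completes the proof of Theorem~\ref{th.lower}. \qed

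\medskip
The contrast with linear response theory is sharpest for waves. Take a constant $\bin$ on $t=0$, and let the components of $v$ range over the span of
\[
1,\qquad\cos kx_i,\qquad\sin kx_i,\qquad\sin kx_i\,\sin kx_j\quad(i<j).
\]
This space satisfies the hypothesis of the theorem for every $k>0$, and its momenta do not exceed $\sqrt2\,k$. For small $\ep k$ the linearized expansion converges~\cite{linear}. The full expansion diverges factorially for almost all amplitudes, however small, and for every $\ep\ne0$. Thus the linear convergence criterion does not extend to finite amplitude.\footnote{There is no conflict with the geometric growth found on a lattice in Ref.~\cite{beyond}. A lattice restricts the momenta in the equations themselves, whereas here only those of the flow are restricted.}

\section{Part 3: the origin of the divergence \label{sec.origin}}

We can now return to the question of Ref.~\cite{Heller}: are the terms large, or are there many of them? At a point of the plane $t=0$, with the value of $\beta$ at that point fixed, each component of $\Pi^{(n)}$ is a sum over distinct monomials,
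\be
\label{eq.monomials}
\Pi^{(n)}=\sum\Lambda\;\p^{\alpha_1}\beta^{\mu_1}\cdots\p^{\alpha_m}\beta^{\mu_m},\qquad|\alpha_j|\ge1,\qquad\sum_j|\alpha_j|=n .
\ee
The $\alpha_j$ are spatial multi-indices. The numbers $\Lambda$, one for each monomial, are the transport coefficients in this basis.

\begin{theorem}
\label{th.origin}
There is a constant $C$ such that the following statements hold.
\begin{enumerate}
\item[(i)] The number ${\cal M}_n$ of monomials of order $n$ is at most $\exp(Cn^{3/4})$.
\item[(ii)] Every coefficient obeys $|\Lambda|\le C^{n+1}\,n!/(\alpha_1!\cdots\alpha_m!)$.
\item[(iii)] At $\beta=(1,\vec0\,)$, let $\Lambda_n$ be the largest $|\Lambda|$ in $\Pi^{(n)}_{23}$ among the monomials that contain only first and second derivatives. Then $\limsup_{n\to\infty}(\Lambda_n/n!)^{1/n}\ge1/16$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) There are $2(k+1)(k+2)\le12k^2$ variables $\p^\alpha\beta^\mu$ with $|\alpha|=k$. Hence $\sum_n{\cal M}_ne^{-n\sigma}\le\prod_k(1-e^{-k\sigma})^{-12k^2}$ for $\sigma>0$, and
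\[
\log{\cal M}_n\le n\sigma+\sum_{j\ge1}\frac1j\sum_{k\ge1}12k^2e^{-jk\sigma}\le n\sigma+\frac{C}{\sigma^3}.
\]
Take $\sigma=n^{-1/4}$.

(ii) Consider $\bin=\beta_*+\sum_{\alpha\ne0}\zeta_\alpha x^\alpha$ with complex $|\zeta^\mu_\alpha|\le1$. For one sufficiently small $\lambda$, all these data lie in the neighbourhood found in Step 3 of Sec.~\ref{sec.upper}. Hence $|\Pi^{(n)}(0)|\le C^{n+1}n!$ uniformly in $\zeta$. By Cauchy's estimate the same bound holds for each coefficient of $\Pi^{(n)}(0)$ as a polynomial in $\zeta$. Since $\p^\alpha\beta(0)=\alpha!\,\zeta_\alpha$, these coefficients are $\Lambda\,\alpha_1!\cdots\alpha_m!$.

(iii) The flow~\eqref{eq.example} equals $(1,\vec0\,)$ at $\vec x_*$ for all $\gamma$, and its third derivatives vanish. Each of its 36 first and second derivatives at $\vec x_*$ equals $0$, $2$ or $\pm\gamma$. The left-hand side of Eq.~\eqref{eq.exact} is therefore at most $(n+1)^{36}\,2^n\Lambda_n$ in modulus, where $n=2m+1$. Now use Eq.~\eqref{eq.rate}.
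\end{proof}

The count in (i) is elementary, but together with Theorem~\ref{th.lower} it answers the question. Any basis of independent terms has at most ${\cal M}_n$ elements per component, and ${\cal M}_n^{1/n}\to1$. Whenever Eq.~\eqref{eq.lower} holds, the largest single term must therefore grow factorially along a sequence of orders. The number of terms cannot supply even an exponential factor. This excludes the mechanism proposed in Ref.~\cite{HJW}, which Refs.~\cite{linear,beyond} had argued to be unnecessary.

Statement (ii) explains why expansions in the amplitude miss the divergence of long waves. By the multinomial theorem, a term with $m$ factors has $|\Lambda|\le C(3mC)^n$, and at fixed $m$ there are only polynomially many such terms. For a finite sum of waves with momenta below $k$, the terms with $m$ factors thus form a convergent series when $\ep k<1/(3mC)$. The factorial appears only when $m$ grows with $n$, and (iii) shows that the transport coefficients themselves then reach it.\footnote{How the factorial is divided between a coefficient and its monomial depends on the basis. After the inversion of Sec.~\ref{sec.lower}, the same factorial arises from repeated differentiation, in agreement with the picture of Ref.~\cite{beyond}.}

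\section{Summary \label{sec.summary}}

In the fluid dual to Einstein gravity, factorial growth of the gradient expansion is both the worst case and the typical case. The bound $C^{n+1}n!$ holds for every analytic flow. It is attained by almost every member of any finite-dimensional affine family in which the fields and their first two derivatives at one point are free. The divergence needs no symmetry, no large amplitude and no short wavelength, and it is carried by individual terms. The same bound shows that the divergent series is useful, since a suitable truncation satisfies Einstein's equations up to an error exponentially small in the inverse gradient.

\section{Outlook}

Theorem~\ref{th.lower} allows an exceptional set of measure zero and does not decide whether a given flow belongs to it. For the exactly boost-invariant flow we have proved the upper bound, as well as divergence under almost every small quadratic perturbation. The divergence of the unperturbed series still rests on the numerics of Refs.~\cite{HJW,AMJS}. The theorems also refer to the expansion defined in Sec.~\ref{sec.methods}. Schemes that keep time derivatives, such as the one in Ref.~\cite{singulant}, regroup the terms between orders and need a separate argument.

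Eq.~\eqref{eq.trunc} bounds the error in Einstein's equations, not the distance to an exact solution. Closing this gap requires estimates for the initial-boundary value problem in AdS over times of order $1/\ep$. The exponential smallness of the error suggests that rather crude estimates may suffice.

Finally, we have shown that the Borel transform converges near the origin and generically has a singularity at a finite distance, but we have not located its singularities. Relating them to quasinormal modes, or to the singulants of Ref.~\cite{singulant}, would be the next step towards a proof of the transseries conjectured in Ref.~\cite{Heller}.

\end{document}
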